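\documentclass{article}
\usepackage{amsmath,amssymb}

\title{The size of the continuum when every nonmeager set is
nonmeager in a nowhere dense Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\a{\alpha}
\def\d{\delta}
\def\g{\gamma}
\def\k{\kappa}
\def\o{\omega}
\def\s{\sigma}
\def\t{\theta}
\def\la{\langle}
\def\ra{\rangle}
\def\sm{\setminus}
\def\sq{\subseteq}
\def\res{\mathord{\upharpoonright}}
\def\bb{{\mathfrak b}}
\def\cc{{\mathfrak c}}
\def\dd{{\mathfrak d}}
\def\HH{{\mathcal H}}
\def\UU{{\mathcal U}}
\def\XX{{\mathcal X}}
\def\addM{{\rm add}({\mathcal M})}
\def\covM{{\rm cov}({\mathcal M})}
\def\nonM{{\rm non}({\mathcal M})}
\def\cof{\mathop{\rm cof}}
\def\dom{\mathop{\rm dom}}
\def\perf{\mathop{\rm perfect}}
\def\irr{\mathop{\rm baire}}
\def\cantor{\mathop{\rm cantor}}
\def\proof{\noindent {\sc Proof. }}
\def\qed{\hspace{\stretch{1}}$\square$\medskip}

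\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\thm}[2]{\begin{theorem}\label{#1}{\sl #2}\end{theorem}}
\newcommand{\prop}[2]{\begin{proposition}\label{#1}{\sl #2}\end{proposition}}
\newcommand{\lem}[2]{\begin{lemma}\label{#1}{\sl #2}\end{lemma}}
\newcommand{\clm}[2]{\begin{claim}\label{#1}{\rm #2}\end{claim}}
\newcommand{\pr}[2]{\begin{problem}\label{#1}{\rm #2}\end{problem}}
\newcommand{\defi}[2]{\begin{definition}\label{#1}{\rm #2}\end{definition}}
\newcommand{\rem}[2]{\begin{remark}\label{#1}{\rm #2}\end{remark}}

\begin{document}

\maketitle

\begin{center}
Abstract
\end{center}
\begin{quote}
Burke and Miller built a model, with continuum $\o_2$, where each
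nonmeager subset of a perfect Polish space is nonmeager relative to
some nowhere dense Cantor set. We show that the values of the
continuum consistent with this statement are exactly the cardinals of
cofinality at least $\o_2$. More precisely, the statement implies
$\nonM<\dd=\cc$ and $\bb<\cof(\cc)$, and it can be forced with any
values of $\bb$ and $\cc$ satisfying the last inequality. We also solve
a problem of Burke and Miller by showing that it can hold for the
Cantor space and fail for the Baire space.
\end{quote}

\section{Introduction}

Laczkovich asked whether ZFC provides a nonmeager set whose trace on
each nowhere dense perfect set $P$ is meager in $P$. Under CH, a Luzin
set is an example. Burke and Miller \cite{BM} gave a strong negative
answer by proving the consistency of the following statement.
\begin{quote}
$(\star)$ If $A$ is a nonmeager subset of a perfect Polish space, then
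$A$ is nonmeager relative to some nowhere dense Cantor set.
\end{quote}
A model was found independently by Bartoszy\'nski \cite{Ba}. Ciesielski
and Shelah \cite{CS} and Elekes and Stepr\=ans \cite{ES} obtained
versions in which the Cantor set has a special form. Recently Elekes
and P\'alfy \cite{EP}, modifying an argument of Szl\'adek, showed that
in the Miller model one Cantor set can serve several everywhere
nonmeager sets at once. All of these models come from iterations of
length $\o_2$ over a model of CH, and in all of them $\cc=\o_2$.

It is natural to ask what $(\star)$ says about the continuum beyond the
failure of CH. We answer this question completely.

\thm{main}{Assume GCH and let $\k$ and $\lambda$ be infinite cardinals.
The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] Some cofinality-preserving forcing extension satisfies
$(\star)$, $\bb=\k$ and $\cc=\lambda$.
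\item[{\rm(b)}] $\k$ is regular and uncountable, and
$\k<\cof(\lambda)$.
\end{enumerate}
In particular, $(\star)$ and $\cc=\lambda$ hold together in such an
extension if and only if $\cof(\lambda)\geq\o_2$.}

That (a) implies (b) is a consequence of a ZFC theorem proved in
Section~\ref{restrictions}. The models for the converse satisfy
considerably more than $(\star)$. They are described in
Section~\ref{consistency} and built in Section~\ref{approximations}.
In Section~\ref{separation} we show that the underlying space in
$(\star)$ matters, which solves \cite[Problem~2.3]{BM} and half of
\cite[Problem~2.5(b)]{BM}. (Our numbering of the items of \cite{BM}
is that of its 2003 arXiv version.)

Our forcing arguments owe several ideas to earlier work. Keeping
prescribed sets predense by making each new point Cohen generic over
the previous construction is the basic device of Shelah's oracle-cc
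forcing \cite[Chapter~IV]{Sh1998}, and it is used in this way in
\cite{BM}. In \cite{Sh2010}, Shelah lifts an oracle method from the
pair $\o_1,\o_2$ to other pairs of successive cardinals. To allow an
arbitrary gap between $\k$ and $\lambda$, we let a preparatory forcing
add a ccc iteration, as is done in \cite{GKSW}, and we restrict the
memory of each iterand, as is done in \cite{Sh2000}.

As in \cite{BM}, for a perfect Polish space $X$ we let $\perf(X)$ say
that each nonmeager subset of $X$ is nonmeager relative to some nowhere
dense perfect set $P$. The statements $\cantor(X)$ and $\irr(X)$ ask in
addition that $P$ be homeomorphic to $2^\o$ and to $\o^\o$,
respectively. We quote two results from
\cite[Propositions~2.1 and~2.2]{BM}.

\prop{transfer}{The statements $\perf(X)$, for $X$ a perfect Polish
space, are all equivalent. The statement $\cantor(\o^\o)$ is equivalent
to $(\star)$.}

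A set is {\em everywhere nonmeager} if it is nonmeager in each nonempty
open set. We use the standard facts that $\bb$ is regular and
uncountable, $\bb\leq\cof(\dd)$, $\bb\leq\nonM$ and
$\addM=\min(\bb,\covM)$. See \cite{BJ}.

We identify $2^\o$ with ${\mathcal P}(\o)$. Its comeager subspace
$[\o]^\o$ is homeomorphic to $\o^\o$. The letter $h$, with or without
decorations, always denotes a member of $\o^\o$ such that $h(m)>m$ for
all $m$. Each compact subset of $[\o]^\o$ lies in one of the sets
\[
K_h=\{y\sq\o: y\cap[m,h(m))\neq\emptyset\ \mbox{for all}\ m\}.
\]

\section{Restrictions on the continuum}
\label{restrictions}

\thm{zfc}{If $\cantor(\o^\o)$ holds, then $\nonM<\dd=\cc$ and
$\bb<\cof(\cc)$.}

Write $\mu=\nonM$ and fix a nonmeager set
$\{x_\a:\a<\mu\}\sq\o^\o$. We need Grzegorek's theorem \cite{Gr} that
there is a universally meager set of size $\mu$. We recall the proof of
the form that we use.

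\lem{grz}{There are distinct $v_\a\in2^\o$, $\a<\mu$, with the
following property. If $C$ is a Cantor set, $\rho\colon C\to2^\o$ is
continuous, and $\rho$ maps $B\sq C$ one-to-one into
$\{v_\a:\a<\mu\}$, then $B$ is meager in $C$.}

\proof Take a Borel set $W\sq2^\o\times\o^\o$ with meager sections
$W_v$ such that each meager set is contained in $W_v$ for $\cc$ many
$v$. Choose distinct $v_\a$ with $\{x_\beta:\beta\leq\a\}\sq W_{v_\a}$.
By the Kuratowski--Ulam theorem, there is a $\beta$ for which
$\{y\in C:x_\beta\in W_{\rho(y)}\}$ is meager in $C$. This set omits
fewer than $\mu$ points of $B$. \qed

\noindent{\sc Proof of Theorem~\ref{zfc}.} We shall define points of
$[\o]^\o$ depending on a free parameter $z\in2^\o$. They will form a
nonmeager set however the parameters are chosen, while a compact set
containing one of the points will usually determine its parameter.

First choose $t_\xi\in\o^\o$, $\xi<\bb$, with
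$t_\xi(n+1)\geq t_\xi(n)+2$ for all $n$, so that the following hold,
where $I^\xi_n=[t_\xi(n)+2,t_\xi(n+1))$.
\begin{enumerate}
\item[(1)] If $\xi<\eta$, then $I^\eta_n$ contains a value of $t_\xi$
for all but finitely many $n$.
\item[(2)] For each $g\in\o^\o$ and all large enough $\xi<\bb$, there
are infinitely many $n$ with $g(t_\xi(n))\leq t_\xi(n+1)$.
\end{enumerate}
For this, fix an unbounded $\leq^*$-increasing sequence
$\la f_\xi:\xi<\bb\ra$ of increasing functions. At stage $\eta$, take
$f\geq f_\eta$ with $f(m)\geq m+2$ which eventually dominates each of
the functions $m\mapsto1+\min\{t_\xi(k):t_\xi(k)\geq m+2\}$,
$\xi<\eta$. Put $t_\eta(0)=0$ and $t_\eta(n+1)=f(t_\eta(n))$. This gives
(1). For (2), we may assume that $g$ is increasing. If
$t_\xi(n+1)<g(t_\xi(n))$ for almost all $n$, then for large $n$ and
$t_\xi(n)\leq m<t_\xi(n+1)$ we have
$f_\xi(m)\leq t_\xi(n+2)\leq g(g(m))$. This can happen only for
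boundedly many $\xi$.

An {\em instruction} for $(\xi,n)$ is a family
$\la(J_s,w_s):s\in2^n\ra$, where the $J_s$ are pairwise disjoint,
possibly empty, subintervals of $I^\xi_n$ and $w_s\sq J_s$. For each
$(\xi,n)$, list the instructions in type $\o$, with repetitions. Given
$\xi<\bb$, $e<2$, $\a<\mu$ and $z\in2^\o$, let
$\la(J^n_s,w^n_s):s\in2^n\ra$ be instruction number $x_\a(n)$ for
$(\xi,n)$, and put
\[
y(\xi,e,\a,z)=\{t_\xi(n):n<\o\}\cup\{t_\xi(n)+1:v_\a(n)=1\}\cup
\bigcup_{n\equiv e\ ({\rm mod}\ 2)}w^n_{z\res n}.
\]
For any function $\zeta\colon\bb\times2\times\mu\to2^\o$, let
\[
A_{\xi,e}=\{y(\xi,e,\a,\zeta(\xi,e,\a)):\a<\mu\},\qquad
A_{<\eta}=\bigcup_{\xi<\eta,\ e<2}A_{\xi,e},\qquad A=A_{<\bb}.
\]

\clm{nonmeager}{For every $\zeta$, the set $A$ is nonmeager.}

\proof Let $M\sq2^\o$ be meager. By \cite[Theorem~2.2.4]{BJ}, there are
$w\sq\o$ and a partition ${\mathcal J}$ of $\o$ into finite intervals
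such that no $y\in M$ agrees with $w$ on infinitely many members of
${\mathcal J}$. Choose $g$ so that $[m+2,g(m))$ always contains $2^m$
members of ${\mathcal J}$. By (2), there are $\xi$, $e$ and infinitely
many $n\equiv e\pmod 2$ such that $I^\xi_n$ contains $2^n$ members of
${\mathcal J}$. For each such $n$, choose an instruction with
$J_s\in{\mathcal J}$ and $w_s=w\cap J_s$ for all $s\in2^n$. Since the
$x_\a$ form a nonmeager set, one of them selects the chosen instruction
for infinitely many $n$. For this $\a$ we have
$y(\xi,e,\a,z)\notin M$ for all $z$. \qed

\clm{decode}{For each $h$ there is $\xi_h<\bb$ such that, whenever
$\xi\geq\xi_h$, $e<2$ and $\a<\mu$, at most one $z$ satisfies
$y(\xi,e,\a,z)\in K_h$.}

\proof Get $\xi_h$ by applying (2) to $g(m)=h(h(m+2))$. Suppose that
$\xi\geq\xi_h$ and that $z\neq z'$ both give points of $K_h$. Choose $n$
with $z\res n\neq z'\res n$ such that, for $m=t_\xi(n)+2$, both
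$[m,h(m))$ and $[h(m),h(h(m)))$ are contained in $I^\xi_n$. Each of our
two points meets both of these intervals. So $n\equiv e\pmod2$, and
each of $J^n_{z\res n}$ and $J^n_{z'\res n}$ meets both intervals. Then
$h(m)\in J^n_{z\res n}\cap J^n_{z'\res n}$, which is impossible. \qed

\clm{initial}{For every $\zeta$, every $\eta<\bb$ and every Cantor set
$C\sq2^\o$, the set $A_{<\eta}\cap C$ is meager in $C$.}

\proof Each $A_{\xi,e}\cap C$ is meager in $C$, by Lemma~\ref{grz}
applied to $\rho(y)=\{n:t_\xi(n)+1\in y\}$. Also, $A_{\xi,e}$ is
contained in the compact set $F_{\xi,e}$ of those $y$ which contain the
range of $t_\xi$ and miss $I^\xi_n$ for all $n\not\equiv e\pmod2$. By
(1), $F_{\xi,e}\cap F_{\xi',e'}=\emptyset$ when $\xi\neq\xi'$.

Let $D$ be a countable dense subset of $C$. Only countably many
$F_{\xi,e}$ meet $D$, and the corresponding sets $A_{\xi,e}\cap C$ have
meager union in $C$. The remaining sets $F_{\xi,e}\cap C$, $\xi<\eta$,
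are fewer than $\bb$ compact subsets of $C\sm D$, which is homeomorphic
to $\o^\o$. They are therefore covered by one $\s$-compact subset of
$C\sm D$, and such a set is meager in $C$. \qed

Now suppose that the conclusion of the theorem fails. Fix a family
$\HH$ of $\dd$ functions such that each compact subset of $[\o]^\o$
lies in some $K_h$, $h\in\HH$. There are sets $\HH_{\xi,\a}\sq\HH$ of
size less than $\cc$, for $\xi<\bb$ and $\a<\mu$, such that
\begin{enumerate}
\item[(3)] for each $h\in\HH$ there is $\eta<\bb$ such that
$\{(\xi,\a):\xi\geq\eta,\ h\notin\HH_{\xi,\a}\}$ has size less than
$\mu$.
\end{enumerate}
Indeed, if $\dd<\cc$, take $\HH_{\xi,\a}=\HH$. If $\dd=\cc$ and
$\cof(\cc)=\bb$, write $\HH$ as an increasing union of $\bb$ sets of
size less than $\cc$, and let $\HH_{\xi,\a}$ be the $\xi$th of them. In
the only remaining case, $\bb<\mu=\dd=\cc$. Then write
$\HH=\{h_\beta:\beta<\mu\}$ and take
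$\HH_{\xi,\a}=\{h_\beta:\beta\leq\a\}$.

By Claim~\ref{decode}, we can choose $\zeta(\xi,e,\a)$ so that the
resulting point lies in no $K_h$ with $h\in\HH_{\xi,\a}$ and
$\xi_h\leq\xi$. Let $C\sq[\o]^\o$ be a Cantor set. Take $h\in\HH$ with
$C\sq K_h$, and take $\eta\geq\xi_h$ as in (3). Then
$(A\sm A_{<\eta})\cap C$ has fewer than $\mu$ points, so $A\cap C$ is
meager in $C$ by Claim~\ref{initial}. In view of
Claim~\ref{nonmeager}, $\cantor(\o^\o)$ fails. \qed

Claim~\ref{decode} depends on compactness in $[\o]^\o$, and we have not
settled the corresponding question for the real line alone.

\pr{line}{Is $\perf(2^\o)$ consistent with $\cof(\cc)=\o_1$?}

\section{Consistency results}
\label{consistency}

The other half of Theorem~\ref{main} comes from the following result,
whose proof is given in the next section.

\thm{model}{Let $\k$ and $\lambda$ be uncountable cardinals with
$\k^{<\k}=\k$ and $\lambda^\k=\lambda$. There is a
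cofinality-preserving forcing extension satisfying the two statements
below.
\begin{enumerate}
\item[{\rm(a)}] $\addM=\bb=\nonM=\k$ and $\covM=\cc=\lambda$.
\item[{\rm(b)}] For each family ${\mathcal A}$ of at most $\k$
everywhere nonmeager subsets of $\o^\o\times\o^\o$, there is a Cantor
set $C\sq\o^\o$ such that, for every $A\in{\mathcal A}$, some subset of
$A\cap(C\times\o^\o)$ of size at most $\k$ is everywhere nonmeager in
$C\times\o^\o$.
\end{enumerate}}

\thm{consequences}{Statement {\rm(b)} implies $(\star)$ and
$\irr(\o^\o)$. It also implies that any $\k$ everywhere nonmeager
subsets of $\o^\o$ are everywhere nonmeager in a common Cantor set.}

\proof If $A\sq\o^\o$ is everywhere nonmeager, then so is
$A\times\o^\o$, by the Kuratowski--Ulam theorem. If $A\times\o^\o$ is
everywhere nonmeager in $C\times\o^\o$, then $A$ is everywhere
nonmeager in $C$. This proves the last assertion.

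A nonmeager subset of $\o^\o$ is everywhere nonmeager in some basic
clopen set, and that clopen set is homeomorphic both to $\o^\o$ and to
$\o^\o\times\o^\o$. Compact subsets of $\o^\o$ are nowhere dense, so we
get $\cantor(\o^\o)$ and hence $(\star)$. Since $C\times\o^\o$ is a
closed nowhere dense copy of $\o^\o$, we also get $\irr(\o^\o)$. \qed

\noindent{\sc Proof of Theorem~\ref{main}.} Theorem~\ref{zfc} shows
that (a) implies (b). Under GCH, (b) gives $\k^{<\k}=\k$ and
$\lambda^\k=\lambda$, so Theorems~\ref{model} and~\ref{consequences}
yield (a). \qed

\rem{number}{The number $\k=\nonM$ of sets handled at once cannot be
increased. In the proof of Theorem~\ref{zfc}, let $A^z$ be the set $A$
obtained when $\zeta$ is constantly $z$. By Claims~\ref{decode}
and~\ref{initial}, a Cantor set $C\sq[\o]^\o$ has $A^z\cap C$ nonmeager
in $C$ for at most $\nonM$ values of $z$. But when $\nonM<\cc$, there
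is a basic clopen subset of $[\o]^\o$ in which $\nonM^+$ of the sets
$A^z$ are everywhere nonmeager.}

\section{Adding an iteration by small approximations}
\label{approximations}

Fix $\k$ and $\lambda$ as in Theorem~\ref{model}. Then $\k$ is regular
and $\cof(\lambda)>\k$. We shall add functions $g_j\in\o^\o$,
$j<\lambda$, each by a restricted Hechler forcing. A preparatory
forcing decides which reals $g_j$ is to dominate. Splitting the
coordinates into even and odd identifies $\o^\o$ with
$\o^\o\times\o^\o$, and the sets $C\times\o^\o$ of the theorem will be
the sets
\[
F_j=\{x\in\o^\o:x(2n)\leq g_j(n)\ \mbox{for all}\ n\}.
\]

List the subsets of $\lambda$ of size at most $\k$ as
$\la S_j:j<\lambda\ra$, each appearing cofinally often, and put
$u_j=(S_j\cap j)\cup\bigcup_{i\in S_j\cap j}u_i$. Call $J\sq\lambda$
{\em closed} if $u_j\sq J$ for all $j\in J$. Each $u_j$ is a closed
subset of $j$ of size at most $\k$, and each subset of $\lambda$ of
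size at most $\k$ is contained in some $u_j$.

We describe conditions and names combinatorially, so that their meaning
does not depend on the approximation in which they are considered.

\defi{terms}{An {\em assignment} is a finite partial function from
variables to $\o$. Two assignments {\em clash} if they give different
values to some variable. A {\em term} is a countable set $a$ of triples
$(e,n,m)$, where $e$ is an assignment and $n,m<\o$, such that $e$ and
$e'$ clash whenever $(e,n,m),(e',n,m')\in a$ and $m\neq m'$. An
assignment or a term is {\em over} $J$ if all variables occurring in it
have their levels in $J$. By recursion on $j<\lambda$, the {\em
variables of level $j$} are the symbols
\[
\g_{j,n}\quad(n<\o),\qquad\t_{j,a}\quad(a\ \mbox{a term over}\ u_j).
\]
For an assignment $p$, write $p\vdash a(n)=m$, and say that $p$ {\em
evaluates} $a(n)$, if $e\sq p$ for some $(e,n,m)\in a$. We call $p$ a
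{\em condition} if, whenever $\t_{j,a},\g_{j,n}\in\dom p$ and
$p(\t_{j,a})\leq n$, we have $p\vdash a(2n)=m$ for some
$m\leq p(\g_{j,n})$.}

Thus $\g_{j,n}$ stands for $g_j(n)$, and $\t_{j,a}$ stands for a point
from which $g_j$ dominates the even part of $a$. By induction, each
level has at most $\k$ variables. So there are at most $\k$ terms over
a set of size $\k$, and at most $\lambda$ terms altogether.

\defi{sound}{A set $r$ of variables and terms is {\em complete} if it
contains the variables of each of its terms, contains $a$ whenever it
contains $\t_{j,a}$, and contains all the $\g_{j,n}$ whenever it
contains a variable of level $j$. Let $P_r$ be the set of conditions
with domain contained in $r$, ordered by reverse inclusion. A term $a$
is {\em total in} $r$ if for each $n$ the conditions evaluating $a(n)$
are dense in $P_r$. A complete set is {\em sound} if all its terms are
total in it. The preparatory forcing $R$ consists of the sound sets of
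size less than $\k$, ordered by reverse inclusion.}

We write $p\res r$ and $p\res J$ for the restrictions of $p$ to the
variables in $r$ and to the variables with level in $J$. Similarly,
$r\res J$ consists of the variables in $r$ with level in $J$ and the
terms in $r$ which are over $J$. Let $R_J=\{r\in R:r=r\res J\}$. If
$|J|\leq\k$, then $|R_J|\leq\k$.

\prop{basic}{Let $J$ be closed, $r$ complete, and $p$ a condition.
\begin{enumerate}
\item[{\rm(1)}] $p\res J$ is a condition. If $q\supseteq p\res J$ is a
condition over $J$, then $p\cup q$ is a condition. Hence a term in
$r\res J$ is total in $r$ if and only if it is total in $r\res J$, and
$r\res J$ is sound if $r$ is.
\item[{\rm(2)}] $p\res r\in P_r$, and $p\res r$ makes the same
evaluations of terms in $r$ as $p$ does.
\item[{\rm(3)}] Suppose that $r$ is sound, $p\in P_r$, and
$v\in r\sm\dom p$ is a variable of level $j$. There is $q\supseteq p$
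in $P_r$ such that $q\sm p$ is over $u_j$ and $q\cup\{(v,m)\}$ is a
condition for all large enough $m$.
\item[{\rm(4)}] $P_r$ is ccc.
\item[{\rm(5)}] A directed union of sound sets is sound. In particular,
$R$ is ${<}\k$-closed.
\end{enumerate}}

\proof Each instance of the requirement on a condition concerns two
variables $\t_{j,a}$ and $\g_{j,n}$ of the same level. It is met by
means of variables occurring in $a$, and once met it is met by every
larger assignment. This gives (1) and (2).

In (3), if $v=\t_{j,a}$, take $q=p$. If $v=\g_{j,n}$, extend $p$ to
$p'\in P_r$ evaluating $a(2n)$ for all $a$ with $\t_{j,a}\in\dom p$,
and take $q=p\cup(p'\res u_j)$.

For (4), thin out an uncountable set of conditions so that no two
clash, their sets of levels form a $\Delta$-system with root $w$, and
they all assign the same variables $\g_{j,n}$ with $j\in w$. If $p$ and
$p'$ are two of them, $\t_{j,a}\in\dom p$ and $\g_{j,n}\in\dom p'$,
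then $j\in w$ and so $\g_{j,n}\in\dom p$. Hence $p\cup p'$ is a
condition. Finally, (5) holds because conditions are finite. \qed

Terms also serve to keep sets predense. Suppose that $r\in R$ and $D$
is dense in $P_r$. Take a maximal antichain $D_0\sq D$, which is
countable. Then $\{(e,n,0):e\in D_0,\ n<\o\}$ is a term which is total
in $r$, so adjoining it to $r$ gives a member of $R$. We call this {\em
sealing} $D$. If $t$ is a sound set containing this term, then every
condition in $P_t$ has an extension in $P_t$ which contains a member of
$D$. We can seal fewer than $\k$ dense sets at once, and if $r\in R_J$
then the result is in $R_J$.

We will seal sets of the following kind. Let $r\in R$, let $J$ be
closed, and let $p\in P_r$. Suppose that $D\sq P_r$ and that every
$e\in P_{r\res J}$ with $e\supseteq p\res J$ is contained in a member
of $D$. Then
\[
\pi_J(p,D)=\{q\res J:q\in D\}\cup
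\{e\in P_{r\res J}:e\ \mbox{clashes with}\ p\}
\]
is dense in $P_{r\res J}$. Indeed, by Proposition~\ref{basic}(3), any
member of $P_{r\res J}$ can be extended to assign all the variables of
$p\res J$, and then it either clashes with $p$ or contains $p\res J$.

\lem{amalgamation}{For $r\in R$ and closed $J$, there is $r^J\in R_J$
such that $r\cup s\in R$ whenever $r^J\sq s\in R_J$. Consequently, $R$
has the $\k^+$-cc.}

\proof For $p\in P_r$, a term $b\in r$ and $n<\o$, let $D(p,b,n)$ be
the set of extensions of $p$ in $P_r$ which evaluate $b(n)$. By
Proposition~\ref{basic}(1) and the preceding paragraph, the sets
$\pi_J(p,D(p,b,n))$ are dense in $P_{r\res J}$. Get $r^J$ from
$r\res J$ by sealing all of them.

Let $r^J\sq s\in R_J$. The set $t=r\cup s$ is complete and $t\res J=s$,
so the terms of $s$ are total in $t$. Let $b\in r$, $n<\o$ and
$p'\in P_t$, and put $p=p'\res r$. Extend $p'\res J$ to some
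$q'\in P_s$ containing a member of $\pi_J(p,D(p,b,n))$. As
$q'\supseteq p\res J$, this member does not clash with $p$, so it is
$q\res J$ for some $q\in D(p,b,n)$. Then $q\cup q'$ belongs to $P_t$,
contains $p'$ and evaluates $b(n)$. Thus $t\in R$.

Given $r_\a\in R$, $\a<\k^+$, choose a continuous increasing sequence
of closed sets $J_\a$ of size at most $\k$ with
$r_\a\in R_{J_{\a+1}}$. If $\cof(\a)=\k$, then
$r_\a^{J_\a}\in R_{J_\beta}$ for some $\beta<\a$. By Fodor's lemma,
there are $\a<\a'$ and $s$ with
$r_\a^{J_\a}=r_{\a'}^{J_{\a'}}=s$. The first part of the lemma gives
$r_\a\cup s\in R_{J_{\a'}}$, and then $r_{\a'}\cup r_\a\cup s\in R$.
\qed

Let $H\sq R$ be generic over $V$, let $P=P_{\bigcup H}$, and let
$G\sq P$ be generic over $V[H]$. Our model is $V[H][G]$. It has the
same cofinalities as $V$, by Proposition~\ref{basic}(4,5) and
Lemma~\ref{amalgamation}. The pairs $(r,p)$ with $r\in R$ and
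$p\in P_r$ are dense in $R*\dot P$.

If $r\in R$ has no variable of level $j$, then
$r\cup\{\g_{j,n}:n<\o\}\in R$, since the new variables are subject to
no requirement. So all the $\g_{j,n}$ are in $\bigcup H$, and by
Proposition~\ref{basic}(3) we may define
$g_j(n)=(\bigcup G)(\g_{j,n})$. Each term $a\in\bigcup H$ has a value
$a^G\in\o^\o$, where $a^G(n)=m$ if $p\vdash a(n)=m$ for some $p\in G$.
If $\t_{j,a}\in\bigcup H$, then $a^G(2n)\leq g_j(n)$ for all
$n\geq(\bigcup G)(\t_{j,a})$.

\lem{reading}{Let $\dot x$ be an $R*\dot P$-name for a member of
$\o^\o$ and let $r\in R$. There are $s\supseteq r$ in $R$ and a term
$a\in s$ such that $(s,\emptyset)\Vdash\dot x=a^G$.}

\proof Work in $V[H]$, where $r\in H$. For each $n$, take a maximal
antichain $p_0,p_1,\dots$ of $P$, finite or infinite, such that $p_i$
forces a value $m_i$ for $\dot x(n)$. Below each $p_i$, take a maximal
antichain of conditions $e$ with
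$\dom e\supseteq\bigcup_{l<i}\dom p_l$, and put the triples $(e,n,m_i)$
into $a$. Such an $e$ clashes with each $p_l$, $l<i$, since otherwise
it would contain $p_l$. So $a$ is a term. It is total in $\bigcup H$,
and $P$ forces $\dot x=a^G$.

Since $R$ is countably closed, $a\in V$, and some $s_0\supseteq r$ in
$H$ contains the variables of $a$ and forces these facts. Restricting
conditions to $s_0$ shows that $a$ is total in $s_0$. Take
$s=s_0\cup\{a\}$. \qed

\lem{invariants}{In $V[H][G]$ we have $\covM=\cc=\lambda$ and
$\addM\geq\k$. Each $g_j$ has infinitely many nonzero values.}

\proof By Lemma~\ref{reading}, every member of $\o^\o$ is the value of
a term in $\bigcup H$. Hence $\cc\leq\lambda$.

Let $J\in V$ be closed and let $j\notin J$. The conditions in $P$ which
are over $J$ form a complete suborder $P\res J$, by
Proposition~\ref{basic}(1). We check that $g_j\bmod2$ is a Cohen real
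over $V[H][G\cap P\res J]$. Let $p\in P$ and let $\dot U$ be a
$P\res J$-name for a dense subset of $2^{<\o}$. By
Proposition~\ref{basic}(3), we may assume that
$\{n:\g_{j,n}\in\dom p\}$ is an initial segment of $\o$. Let $\s$ list
the parities of the values of $p$ at these variables. Some
$q\supseteq p\res J$ in $P\res J$ forces a particular $\tau\supseteq\s$
into $\dot U$. Repeated use of Proposition~\ref{basic}(3) extends
$p\cup q$ to a condition forcing $\tau\sq g_j\bmod2$, as required.

This proves the last assertion. Every term is over a closed set of size
at most $\k$, so a meager set contains $g_j\bmod2$ for at most $\k$
values of $j$. Hence $\covM\geq\lambda$.

It remains to show that $\bb\geq\k$. Suppose we are given $r\in R$ and
fewer than $\k$ names for members of $\o^\o$. By Lemma~\ref{reading}
and the closure of $R$, some $s\supseteq r$ forces each of them to be
$n\mapsto a^G(2n)$ for a term $a\in s$. Choose $j$ with
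$s\in R_{u_j}$. By Proposition~\ref{basic}(1), the set
\[
s\cup\{\g_{j,n}:n<\o\}\cup\{\t_{j,a}:a\ \mbox{is a term in}\ s\}
\]
belongs to $R$. It forces that $g_j$ eventually dominates all the given
functions. \qed

We come to the main step. We must make $g_j$ dominate the even part of
a new member of a given nonmeager set, without disturbing the totality
of any term already present.

\lem{mainlemma}{Let $\dot A$ be a name, forced by the weakest condition
to be an everywhere nonmeager subset of $\o^\o$. There is a closed set
$J$ of size at most $\k$ such that, for every $j$ with $J\sq u_j$, it
is forced that
\[
\dot A\cap F_j\cap\{a^G:a\in{\textstyle\bigcup}H\ \mbox{is a term
over}\ J\}
\]
is everywhere nonmeager in $F_j$.}

\proof A {\em request over} $J$ is a pair $(\s_0,\UU)$ in $V$, where
$\s_0\in\o^{<\o}$, $|\UU|<\k$, and each $U\in\UU$ is a set of fewer
than $\k$ pairs $(e,\tau)$ with $e$ an assignment over $J$ and
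$\tau\in\o^{<\o}$. Such a $U$ names the open set
\[
U^G=\bigcup\{[\tau]:(e,\tau)\in U\ \mbox{for some}\ e\in G\}.
\]
Since $\addM\geq\k$ is forced, Lemma~\ref{reading} gives, for each
request and each $s_0\in R$, some $s\supseteq s_0$ in $R$ and a term
$a\in s$ such that
\[
(s,\emptyset)\Vdash\mbox{``$a^G\in\dot A\cap[\s_0]$, and $a^G\in U^G$
for all $U\in\UU$ with $U^G$ dense''.}
\]
Call $(s,a)$ an {\em answer} below $s_0$. If $|J|\leq\k$, then there
are at most $\k$ requests over $J$ and at most $\k$ members of $R_J$.
Closing off in $\k$ steps, we get a closed $J$ of size at most $\k$
such that each request over $J$ has, below each $s_0\in R_J$, an answer
$(s,a)$ with $s\in R_J$.

Fix $j$ with $J\sq u_j$, and note that $j\notin J$. Let $\dot W_i$,
$i<\o$, be names for dense open subsets of $F_j$, and suppose that
$(r,p_0)\Vdash[\s_0]\cap F_j\neq\emptyset$. We must find an extension
of $(r,p_0)$ and a term over $J$ whose value it forces into
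$\dot A\cap[\s_0]\cap\bigcap_i\dot W_i$.

Take a name for a function
$\varphi\colon\o\times\o^{<\o}\to\o^{<\o}$ such that
$\s\sq\varphi(i,\s)$, with $\varphi(i,\s)=\s$ if
$[\s]\cap F_j=\emptyset$, and
$\emptyset\neq[\varphi(i,\s)]\cap F_j\sq\dot W_i$ otherwise. Code
$\varphi$ by a member of $\o^\o$. Enlarging $r$, we may assume that $r$
contains all the $\g_{j,k}$ and a term for $\varphi$ as in
Lemma~\ref{reading}. We write $q\vdash\varphi(i,\s)=\rho$ for
evaluations of this term.

Choose $l\geq|\s_0|$ larger than every $k$ with $\g_{j,k}\in\dom p_0$
and every value $p_0(\t_{j,b})$. By Proposition~\ref{basic}(3), we may
extend $p_0$ so that it assigns $\g_{j,k}$ exactly when $k<l$, adding
no other variable of level $j$. Pad $\s_0$ with zeros to length $2l$.
Then $\s_0(2k)\leq p_0(\g_{j,k})$ for $k<l$.

For $p\in P_r$, a term $b\in r$ and $n,i<\o$, let $S(p,b,n,i)$ be the
set of pairs $(q,\tau)\in P_r\times\o^{<\o}$ such that
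\begin{enumerate}
\item[(i)] $q\supseteq p$ and $q$ evaluates $b(n)$;
\item[(ii)] $q\vdash\varphi(i,\s)=\rho$ for some $\s\sq\rho\sq\tau$;
\item[(iii)] if $\g_{j,k}\in\dom q\sm\dom p$, then $2k<|\tau|$ and
$\tau(2k)\leq q(\g_{j,k})$.
\end{enumerate}

\clm{density}{If $e\in P_{r\res J}$, $e\supseteq p\res J$ and
$\s\in\o^{<\o}$, then there is $(q,\tau)\in S(p,b,n,i)$ with
$q\supseteq e$ and $\tau\supseteq\s$.}

\proof The condition $p\cup e$ agrees with $p$ at level $j$. Using
Proposition~\ref{basic}(3), extend it so that each
$\g_{j,k}\notin\dom p$ with $2k<|\s|$ gets a value at least $\s(2k)$.
Extend further to $q\in P_r$ which evaluates $b(n)$ and has
$q\vdash\varphi(i,\s)=\rho$ for some $\rho$. Let $\tau$ be $\rho$
followed by a long enough string of zeros. If $\rho=\s$, then (iii)
holds by construction. If $\rho\neq\s$, then $(r,q)$ forces
$[\rho]\cap F_j\neq\emptyset$. Hence $\rho(2k)\leq q(\g_{j,k})$
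whenever both sides are defined, and again (iii) holds. \qed

By the claim, each of the sets
\[
\pi_J\big(p,\{q:(q,\tau)\in S(p,b,n,i)\ \mbox{for some}\
\tau\supseteq\s\}\big)
\]
is dense in $P_{r\res J}$. Get $s_0\in R_J$ from $r\res J$ by sealing
them all. Put
\[
U(p,b,n,i)=\{(q\res J,\tau):(q,\tau)\in S(p,b,n,i)\}.
\]
If $p\res J\in G$, then no member of $G$ which is over $J$ clashes with
$p$. Therefore $(s_0,p\res J)$ forces that $U(p,b,n,i)^G$ is dense. Let
$\UU$ consist of all the sets $U(p,b,n,i)$, and let $(s,a)$ be an
answer to $(\s_0,\UU)$ below $s_0$ with $s\in R_J$. As $J\sq u_j$,
there is a variable $\t_{j,a}$. The set
\[
t=r\cup s\cup\{\t_{j,a}\}
\]
is complete, and $t\res J=s$.

\clm{extension}{Let $p'\in P_t$, let $b\in r$ be a term and let
$n,i<\o$. There is $p''\supseteq p'$ in $P_t$ which evaluates $b(n)$
and, for some $\s\sq\rho$, satisfies $p''\vdash\varphi(i,\s)=\rho$ and
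$p''\vdash a(k)=\rho(k)$ for all $k<|\rho|$.}

\proof Put $p=p'\res r$. Since $(s,p'\res J)$ extends $(s_0,p\res J)$,
it forces $a^G\in U(p,b,n,i)^G$. So there are
$(q,\tau)\in S(p,b,n,i)$ and a condition
$q'\supseteq(p'\res J)\cup(q\res J)$ with $q'\vdash a(k)=\tau(k)$ for
all $k<|\tau|$. Replacing $q'$ by $q'\res s$, we may assume that
$q'\in P_s$.

By Proposition~\ref{basic}(1), $q\cup q'$ is a condition. It contains
$p'$ unless $\t_{j,a}\in\dom p'\sm r$. In that case
$p''=q\cup q'\cup p'$ is obtained from it by assigning the one further
variable $\t_{j,a}$, and we must check the requirement for $\t_{j,a}$
and each $\g_{j,k}\in\dom q$. If $\g_{j,k}\in\dom p$, the requirement
is already met by $p'$. Otherwise (iii) gives
$q'\vdash a(2k)=\tau(2k)$ and $\tau(2k)\leq q(\g_{j,k})$. So in either
case $p''=q\cup q'\cup p'$ is in $P_t$. It is as desired, by (i) and
(ii). \qed

The terms of $r$ are total in $t$ by this claim, and those of $s$ are
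total in $t$ by Proposition~\ref{basic}(1). So $t\in R$. For each $i$,
the claim also provides a dense subset of $P_t$ whose members force
that $\varphi(i,\s)\sq a^G$ for some $\s$. Get $t'$ from $t$ by sealing
these sets. Let $p_1=p_0$ if $\t_{j,a}\in\dom p_0$, and
$p_1=p_0\cup\{(\t_{j,a},l)\}$ otherwise. By the choice of $l$, $p_1$ is
a condition and $p_1(\t_{j,a})\leq l$.

Now $(t',p_1)$ forces $a^G\in\dot A\cap[\s_0]$. It forces
$a^G(2k)\leq g_j(k)$ for $k<l$ because $\s_0\sq a^G$, and for
$k\geq l$ because $p_1(\t_{j,a})\leq l$. So it forces $a^G\in F_j$.
Finally, if $\s\sq\varphi(i,\s)\sq a^G\in F_j$, then $[\s]$ meets $F_j$
and hence $a^G\in\dot W_i$. Thus $(t',p_1)$ and $a$ are as required.
\qed

\noindent{\sc Proof of Theorem~\ref{model}.} Given a family
${\mathcal A}$ as in (b), take in $V$ a list of at most $\k$ names for
its members, each forced by the weakest condition to be everywhere
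nonmeager. Apply Lemma~\ref{mainlemma} to each name, and choose $j$ so
that $u_j$ contains all the resulting sets $J$. Under our
identification, $F_j=C\times\o^\o$, where
$C=\prod_n\{0,\dots,g_j(n)\}$. This is a Cantor set by
Lemma~\ref{invariants}, and there are at most $\k$ terms over $u_j$. So
(b) holds. In particular $\nonM\leq\k$, which together with
Lemma~\ref{invariants} gives (a). \qed

\section{A model of $\cantor(2^\o)$ in which $\cantor(\o^\o)$ fails}
\label{separation}

Burke and Miller asked whether $\cantor(\o^\o)$ follows from
$\cantor(2^\o)$, and whether it follows from $\irr(\o^\o)$. It follows
from neither.

\thm{separate}{It is consistent relative to ZFC that $\cantor(2^\o)$
and $\irr(\o^\o)$ hold while some nonmeager subset of $\o^\o$ has
countable intersection with every compact set.}

Call $y\sq\o$ {\em $h$-sparse} if $y\cap[m,h(m))=\emptyset$ for
infinitely many $m$. By a {\em model} we now mean a countable
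elementary submodel of $H_\chi$, for a fixed large $\chi$. We shall use
the following observation.
\begin{enumerate}
\item[(1)] If $M$ is a model, $u,h\in M$, $u$ is $h$-sparse, and $v$ is
$h'$-sparse for all $h'\in M$, then $u\cup v$ is $h$-sparse.
\end{enumerate}
(Let $h'(m)=h(m')$ for the least $m'\geq m$ such that $u$ misses
$[m',h(m'))$.)

The nonmeager set in the theorem will be the range of a sequence
$\bar l=\la l_\a:\a<\o_1\ra$ in $[\o]^\o$. Writing
$l_F=\bigcup_{\a\in F}l_\a$, we shall preserve this property:
\begin{enumerate}
\item[$(*)$] For each $h$ there is $\d<\o_1$ such that $l_F$ is
$h$-sparse for all finite $F\sq\o_1\sm\d$.
\end{enumerate}
It implies that each $K_h$ contains only countably many $l_\a$.

\defi{generic}{A sequence $\la x_\a:\a\in S\ra$ in a perfect Polish
space is {\em generic} if $S\sq\o_1$ is stationary and
$\{\a\in S:x_\a\notin U\}$ is nonstationary for every dense open set
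$U$.}

The range of a generic sequence is nonmeager. Let $Y=2^\o\times\o^\o$,
a space homeomorphic to $\o^\o$.

\lem{step}{Assume CH. Suppose that $\bar l$ satisfies $(*)$, that $\XX$
is a family of at most $\o_1$ generic sequences in $\o^\o$, and that
$A\sq Y$ is nonmeager. There is a ccc forcing $Q$ of size $\o_1$ which
forces the following.
\begin{enumerate}
\item[{\rm(a)}] $\bar l$ satisfies $(*)$.
\item[{\rm(b)}] Each member of $\XX$ is generic.
\item[{\rm(c)}] For some nowhere dense Cantor set $C\sq2^\o$, some
sequence of members of $A\cap(C\times\o^\o)$ is generic in
$C\times\o^\o$.
\end{enumerate}}

\proof Given a partition of $\o$ into consecutive nonempty finite
intervals $J_n$, called {\em blocks}, and a set $w\sq\o$, write
\[
\hat y=\bigcup\{J_n:y\cap J_n=w\cap J_n\}\qquad(y\sq\o).
\]
The set $C$ will be defined by forbidding agreement with $w$ on certain
blocks. In order to preserve $(*)$, we adapt the blocks and $w$ to $A$.

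\clm{dichotomy}{The blocks and $w$ can be chosen so that, for every
model $M$ containing $\bar l$, $A$, $\la J_n:n<\o\ra$ and $w$, there is
a point $(y,x)\in A$, Cohen generic over $M$, such that
$\hat y\cup l_F$ is $h$-sparse for all $h\in M$ and all finite
$F\sq\o_1\sm M$.}

\proof Let $A(h,\d)$ be the set of $(y,x)\in A$ such that $y\cup l_F$
fails to be $h$-sparse for some finite $F\sq\o_1\sm\d$.

Suppose first that for each $h$ there is $\d$ with $A(h,\d)$ meager.
Take $J_n=\{n\}$ and $w=\o$, so that $\hat y=y$. For $h\in M$ there is
such a $\d$ in $M$. Hence any member of $A$ which is Cohen generic over
$M$ will do.

Otherwise there is $h_0$ such that $A(h_0,\d)$ is nonmeager for all
$\d$. Take blocks of the form $[m,h_0(m))$ and take $w=\emptyset$.
Given $M$, choose $(y,x)\in A(h_0,M\cap\o_1)$ Cohen generic over $M$,
with witness $F_0$. Almost every block meets $y\cup l_{F_0}$, so almost
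every block which misses $l_{F_0}$ also misses $\hat y$. Let $h\in M$
and let $F\sq\o_1\sm M$ be finite. Choose $h'\in M$ so that, for each
$m$, the blocks contained in $[m,h'(m))$ cover an interval
$[m',h(m'))$. By $(*)$ and elementarity, $l_{F\cup F_0}$ misses
$[m,h'(m))$ for infinitely many $m$. For all large such $m$, the
interval $[m',h(m'))$ misses $\hat y\cup l_F$. \qed

Choose models $M_\a$ and points $a_\a\in A$, $\a<\o_1$, as follows.
$M_\a$ contains the parameters of the claim, a fixed enumeration of
$\XX$ in type at most $\o_1$, and $\la(M_\beta,a_\beta):\beta<\a\ra$.
The point $a_\a$ is given by the claim for $M_\a$. Let $y_\a$ be the
first coordinate of $a_\a$ and write
$\hat y_E=\bigcup_{\a\in E}\hat y_\a$. For limit $\d$, let
$N_\d=\bigcup_{\a<\d}M_\a$. By CH, every real is in some $N_\d$.

\clm{joint}{Let $N$ be a model containing $\bar l$ and $h$. Let
$E,F\sq\o_1$ be finite, with $N\sq M_\a$ for all $\a\in E$ and
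$F\cap N=\emptyset$. Then $\hat y_E\cup l_F$ is $h$-sparse.}

\proof Use induction on $|E|$. For $E=\emptyset$, apply $(*)$ in $N$.
Otherwise let $\a=\max E$, and apply (1) to $M_\a$ with
$u=\hat y_{E\sm\{\a\}}\cup l_{F\cap M_\a}$ and
$v=\hat y_\a\cup l_{F\sm M_\a}$. \qed

Our forcing is of Mathias--Prikry type. Let $Q$ consist of the pairs
$(s,E)$ with $s\in2^{<\o}$ and $E\sq\o_1$ finite. Put
$(s',E')\leq(s,E)$ if $s'\supseteq s$, $E'\supseteq E$, and $s'(n)=1$
whenever $|s|\leq n<|s'|$ and $J_n\sq\hat y_E$. Then $Q$ is
$\s$-centered. Let $g\in2^\o$ be the generic function. It takes both
values infinitely often, since by Claim~\ref{joint} each $\hat y_E$
misses infinitely many blocks. Hence each of the sets
\[
C_k=\{y\sq\o:y\cap J_n\neq w\cap J_n\ \mbox{whenever}\ n\geq k\
\mbox{and}\ g(n)=0\}
\]
is a nowhere dense Cantor set. If $\a\in E$, then $(s,E)$ forces
$y_\a\in C_{|s|}$. So in the extension, one of the sets
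$S_k=\{\a:y_\a\in C_k\}$ is stationary.

Let $s^m$ be the shortest extension of $s$ by $1$'s, possibly $s$
itself, such that $\min J_{|s^m|}\geq m$. Call $s'$ {\em
$(m,h)$-short} if $J_n\sq h(m)$ for all $n<|s'|$. The definition of the
order gives the following.
\begin{enumerate}
\item[(2)] Suppose that $E_0\sq E$, $(s',E')\leq(s^m,E_0)$, $s'$ is
$(m,h)$-short, and $\hat y_{E\sm E_0}$ misses $[m,h(m))$. Then
$(s',E'\cup E)$ extends both $(s,E)$ and $(s',E')$.
\end{enumerate}
In each of the three arguments below, we associate with a name certain
sets $T_E$, for finite $E\sq\o_1$, each coded by a real. Call a limit
ordinal $\d$ {\em suitable} if $N_\d\cap\o_1=\d$ and $T_E\in N_\d$ for
all finite $E\sq\d$. The suitable ordinals form a club.

\medskip

(a) Given a name $\dot h$, let $T_E$ be the set of $(s,s',m,n)$ such
that some $(s',E')\leq(s,E)$ forces $\dot h(m)=n$. Let $\d$ be
suitable, $F\sq\o_1\sm\d$ finite, and $(s,E)\in Q$. From $T_{E\cap\d}$
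we get $h\in N_\d$ such that, for each $m$, some
$(s',E')\leq(s^m,E\cap\d)$ with $s'$ $(m,h)$-short forces
$\dot h(m)\leq h(m)$. By Claim~\ref{joint}, $\hat y_{E\sm\d}\cup l_F$
misses $[m,h(m))$ for arbitrarily large $m$. For such $m$, (2) gives an
extension of $(s,E)$ forcing that $l_F$ misses $[m,\dot h(m))$. So $\d$
witnesses $(*)$ for $\dot h$.

\medskip

(b) Let $\bar x=\la x_\a:\a\in S\ra\in\XX$ and let $\dot U$ name a
dense open set. Let $T_E$ be the set of $(s,s',B)$, with $B$ a basic
open set, such that some $(s',E')\leq(s,E)$ forces $B\sq\dot U$. Take a
suitable $\d\in S$ such that $\bar x\in M_\d$ and $x_\d$ is Cohen
generic over $N_\d$. By a diagonal intersection, all but
nonstationarily many $\d\in S$ qualify. As $Q$ preserves stationary
sets, it suffices to show that $x_\d\in\dot U$ is forced.

Fix $(s,E)$. For each $m$, the union of the sets $B$ with
$(s^m,s',B)\in T_{E\cap\d}$ for some $s'$ is dense and open. It belongs
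to $N_\d$, so it contains $x_\d$. Since $x_\d\in M_\d$, there is
$h\in M_\d$ such that, for each $m$, some $(s',E')\leq(s^m,E\cap\d)$
with $s'$ $(m,h)$-short forces $x_\d\in\dot U$. By Claim~\ref{joint}
with $N=M_\d$, the set $\hat y_{E\sm\d}$ is $h$-sparse. So by (2), one
of these conditions is compatible with $(s,E)$.

\medskip

(c) Fix $k$ and a name $\dot U$ for a dense open subset of
$C_k\times\o^\o$. Let $T_E$ be the set of $(s,s',B)$, with $B\sq Y$
basic open, such that some $(s',E')\leq(s,E)$ forces
$\emptyset\neq B\cap(C_k\times\o^\o)\sq\dot U$. Let $\d$ be suitable
and suppose that $(s,E)$ forces $\d\in S_k$. We find an extension
forcing $a_\d\in\dot U$. This will show that $\la a_\a:\a\in S_k\ra$ is
generic in $C_k\times\o^\o$ whenever $S_k$ is stationary.

We may assume that $\d\in E$ and $|s|\geq k$. Say that $y$ {\em obeys}
$s'$ if $y\cap J_n\neq w\cap J_n$ whenever $k\leq n<|s'|$ and
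$s'(n)=0$. Then $y_\d$ obeys each $s^m$. Fix $m$, and let $B_m$ be the
clopen set of $(y,x)$ such that $y$ agrees with $y_\d$ on the first
$|s^m|$ blocks. Let $O_m$ be the set of $(y,x)\in B_m$ for which there
is $(s^m,s',B)\in T_{E\cap\d}$ such that $(y,x)\in B$ and $y$ obeys
$s'$. This set is open and belongs to $N_\d$.

It is also dense in $B_m$. Indeed, let $B'\sq B_m$ be a nonempty basic
open set. Appending enough $1$'s to $s^m$ gives an extension of
$(s^m,E\cap\d)$ forcing that $B'$ meets $C_k\times\o^\o$. Extending
further, we get $(s^m,s',B)\in T_{E\cap\d}$ with $B\sq B'$. Since $B$
is forced to meet $C_k\times\o^\o$, it contains a point whose first
coordinate obeys $s'$. That point is in $O_m$.

Hence $a_\d\in O_m$. Take witnesses $s'$ and $B$, and an $E'$ as in the
definition of $T_{E\cap\d}$. Since $y_\d$ obeys $s'$, we have
\[
(s',E'\cup\{\d\})\leq(s^m,E\cap(\d+1)),
\]
and this condition forces $a_\d\in B\cap(C_k\times\o^\o)\sq\dot U$. As
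$a_\d\in M_{\d+1}$, there is $h\in M_{\d+1}$ such that for each $m$ the
witness $s'$ can be taken $(m,h)$-short. By Claim~\ref{joint} with
$N=M_{\d+1}$, the set $\hat y_{E\sm(\d+1)}$ is $h$-sparse. Now (2)
gives the required extension of $(s,E)$. \qed

\noindent{\sc Proof of Theorem~\ref{separate}.} Assume $V=L$. List the
reals in type $\o_1$, and let $l_\a$ be Cohen generic over a model
containing the first $\a$ reals and all the $l_\beta$, $\beta<\a$. Then
$\bar l$ is generic in $[\o]^\o$, and $(*)$ follows from (1) by
induction on $|F|$.

Define a finite support iteration $\la P_\a,\dot Q_\a:\a<\o_2\ra$,
writing $V_\a$ for the extension by $P_\a$. CH holds in $V_\a$ for
$\a<\o_2$. At stage $\a$, a fixed diamond sequence on
$\{\a<\o_2:\cof(\a)=\o_1\}$ may guess a sequence of $P_\a$-names whose
values form a nonmeager set $A_\a\sq Y$. If it does not, let $A_\a=Y$.
Let $Q_\a$ be given by Lemma~\ref{step} for $A_\a$. Here $\XX$ consists
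of $\bar l$ and the sequences provided by clause (c) at the earlier
stages, each transferred to $\o^\o$ by a homeomorphism fixed when the
sequence appears.

We must check that $(*)$ and the genericity of these sequences persist
at a limit stage $\a\leq\o_2$. Stationary sets are preserved, and if
$\cof(\a)>\o$ then no new reals appear. So suppose that
$\a=\sup_n\a_n$, with $\a_n<\a$. Given a $P_\a$-name $\dot h$, define
$h_n\in V_{\a_n}$ by letting $h_n(m)$ be the least value which some
condition of the quotient forcing forces for $\dot h(m)$. By the ccc,
one $\d$ is forced to witness $(*)$ for all the $h_n$. Let
$F\sq\o_1\sm\d$ be finite. Any condition lies in some $P_{\a_n}$, and
since $l_F$ is forced to be $h_n$-sparse, the condition has extensions
forcing $l_F\cap[m,\dot h(m))=\emptyset$ for arbitrarily large $m$. So
$(*)$ holds in $V_\a$.

For a generic sequence $\la x_\xi:\xi\in S\ra$, regard the model in
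which it appears as the ground model. Given a name $\dot U$ for a dense
open set, let $U_n\in V_{\a_n}$ be the union of the basic open sets
which some condition of the quotient forces into $\dot U$. Each $U_n$
is dense and open. By the ccc, there is a ground model club $D$ such
that $x_\xi\in U_n$ is forced for all $n$ and all $\xi\in S\cap D$. The
same density argument shows that $x_\xi\in\dot U$ is forced for these
$\xi$.

In $V_{\o_2}$, then, the range of $\bar l$ is nonmeager and has
countable intersection with each compact subset of $[\o]^\o$. Let $A$
be a nonmeager subset of $Y$ in this model. The reflection argument is
the one in \cite[Theorem~4.9]{BM}. Take nice names $\tau_\xi$,
$\xi<\o_2$, which enumerate $A$ and are forced to enumerate a nonmeager
set. For each $\beta<\o_2$ there are at most $\o_1$ nice $P_\beta$-names
for meager Borel sets, and for each of these it is forced that one of a
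fixed countable set of the $\tau_\xi$ lies outside it. Hence, for all
$\a$ of cofinality $\o_1$ in some club, the $\tau_\xi$, $\xi<\a$, are
$P_\a$-names and enumerate a nonmeager set in $V_\a$. The diamond
sequence guesses $\la\tau_\xi:\xi<\a\ra$ at one such $\a$, and then
$A_\a\sq A$. The sequence obtained at that stage is still generic in
$V_{\o_2}$. So $A$ is nonmeager in $C\times\o^\o$ for some nowhere
dense Cantor set $C\sq2^\o$.

This gives $\irr(\o^\o)$. Applied to sets of the form $A\times\o^\o$
with $A\sq2^\o$ nonmeager, it gives $\cantor(2^\o)$. \qed

Our arguments do not decide whether $\cantor(\o^\o)$ implies
$\irr(\o^\o)$, or whether $\cantor([0,1])$ implies $\cantor([0,1]^2)$.
Both questions are from \cite{BM}.

\begin{thebibliography}{GKSW}

\bibitem[Ba]{Ba} T.~Bartoszy\'nski, {\it On perfectly meager sets},
Proc. Amer. Math. Soc. {\bf 130} (2002), 1189--1195.

\bibitem[BJ]{BJ} T.~Bartoszy\'nski and H.~Judah, {\it Set Theory: On
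the Structure of the Real Line}, A K Peters, 1995.

\bibitem[BM]{BM} M.~R.~Burke and A.~W.~Miller, {\it Models in which
every nonmeager set is nonmeager in a nowhere dense Cantor set}, Canad.
J. Math. {\bf 57} (2005), 1139--1154; arXiv:math/0311443.

\bibitem[CS]{CS} K.~Ciesielski and S.~Shelah, {\it Category analogue of
sup-measurability problem}, J. Appl. Anal. {\bf 6} (2000), 159--172.

\bibitem[EP]{EP} M.~Elekes and M.~P\'alfy, {\it On various notions of
universally Baire sets and reflection of non-Baire property in Cantor
sets}, arXiv:2610.36265.

\bibitem[ES]{ES} M.~Elekes and J.~Stepr\=ans, {\it Haar null sets and
the consistent reflection of non-meagreness}, Canad. J. Math. {\bf 66}
(2014), 303--322.

\bibitem[GKSW]{GKSW} M.~Goldstern, J.~Kellner, S.~Shelah and
W.~Wohofsky, {\it Borel conjecture and dual Borel conjecture}, Trans.
Amer. Math. Soc. {\bf 366} (2014), 245--307.

\bibitem[Gr]{Gr} E.~Grzegorek, {\it Always of the first category sets},
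Rend. Circ. Mat. Palermo (2) Suppl. {\bf 6} (1984), 139--147.

\bibitem[Sh1998]{Sh1998} S.~Shelah, {\it Proper and Improper Forcing},
2nd ed., Springer, 1998.

\bibitem[Sh2000]{Sh2000} S.~Shelah, {\it Covering of the null ideal may
have countable cofinality}, Fund. Math. {\bf 166} (2000), 109--136.

\bibitem[Sh2010]{Sh2010} S.~Shelah, {\it Large continuum, oracles},
Cent. Eur. J. Math. {\bf 8} (2010), 213--234; arXiv:0707.1818.

\end{thebibliography}

\end{document}
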